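\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[titletoc,title]{appendix}
\usepackage{indentfirst}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}

\title{\bf When does a perfect fluid have velocity potentials? A global criterion with application in cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which generic flows of a perfect fluid on a closed three-manifold are described by the velocity potentials of Seliger and Whitham (in the Newtonian case) and of Schutz (in the relativistic case). Global smooth potentials exist if and only if the planes tangent to the surfaces of constant entropy form a trivial bundle over the region where the potential vorticity is not zero. On the three-sphere this amounts to counting critical points of the entropy. Both alternatives occur on open sets of data. In cosmology, every neighbourhood of a spatially compact FLRW universe contains an open set of solutions that Schutz's formalism describes globally and an open set that it misses.
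\end{abstract}

PACS number(s): 47.10.-g, 47.75.+f, 04.20.Fy, 98.80.Qc

\section{Introduction}

Velocity potentials have been part of hydrodynamics since the eighteenth century, when they were introduced for irrotational flow. In 1859 Clebsch \cite{Clebsch} wrote a rotational velocity field as $\nabla\phi+\alpha\nabla\beta$. A century later, using a constraint proposed by Lin \cite{Lin}, Seliger and Whitham \cite{SW} included the entropy and obtained a variational principle whose Lagrangian density is the pressure. Schutz \cite{Schutz1,Schutz2} carried this construction to general relativity, where it became a standard source of a time variable in quantum cosmology. These developments are reviewed by Alvarenga, Fracalossi, Furtado and Gon\c{c}alves \cite{AFFG}, and the formalism remains in current use \cite{BJA,Frac}.

Both formalisms rest on the representation
\begin{equation}\label{rep}
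u=d\phi+\theta\,ds+\alpha\,d\beta\quad,
\end{equation}
where $u$ is the momentum per unit rest mass, regarded as a one-form, and $s$ is the specific entropy. Every solution of the equations for the potentials solves the Euler equations. Reference \cite{AFFG}, following \cite{SW,Schutz1}, also states the converse. The classical argument for the converse, however, is Pfaff's theorem, which is local.

For constant entropy the converse is known to fail. Helicity and knotted vortex lines obstruct it globally \cite{Bretherton,FGV}, and zeros of the vorticity can obstruct it locally \cite{GH}. The usual remedy is to introduce more potentials \cite{Brown,Yoshida}. These results do not settle the case of variable entropy. The term $\theta\,ds$ can carry helicity, and it gives a local representation wherever $ds\ne0$, even at a zero of the vorticity. To our knowledge, the flows described by the original potentials have not been characterized.

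In this work we characterize them for an open and dense set of data on any closed oriented three-manifold. We find a topological obstruction, located where Ertel's potential vorticity \cite{Ertel} is not zero, and we prove that it is the only one (Theorem \ref{main}). In particular, the sizes of the circulations and of the helicity impose no restriction.

On a surface of constant entropy, equation (\ref{rep}) prescribes the Jacobian of the map $(\alpha,\beta)$. The prescribed Jacobian problem on a single manifold was studied by Gromov and Eliashberg \cite{GE}, and Coffey \cite{Coffey} showed that their homotopy principle can fail for families. Here we need a family in which both the surface and the zero set of the Jacobian change topology. Our proof uses the wrinkling theorem of Eliashberg and Mishachev \cite{EM1,EM2}, applied after fixing a critical curve as in \cite{EM3}. It also uses a cone argument in the spirit of Sullivan \cite{Sullivan}, and Moser's method \cite{Moser} in the form adapted to folded forms \cite{CGW}.

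The paper is arranged as follows. Section \ref{SWF} treats the Seliger-Whitham formalism, derives the obstruction and states the criterion. Section \ref{CP} constructs the potentials when the obstruction vanishes. Section \ref{SF} turns to Schutz's formalism and to cosmology, and Section \ref{FW} contains our final words. Two elementary topological arguments are given in Appendix \ref{app}.

\section{Seliger-Whitham Formalism}
\label{SWF}

Throughout, $M$ is a closed, connected, oriented three-manifold, for example a periodic box or a spatial section of a closed universe. All functions are smooth and single-valued.

\subsection{From the evolution equations to the initial data}

Let $v$, $\mu$ and $T$ be the velocity, the specific enthalpy and the temperature of a Newtonian fluid, and put
\[
U=\partial_t+v^i\partial_i\quad,\qquad \Pi=v_i\,dx^i-\left(\tfrac12v^2+\mu\right)dt\quad.
\]
Since $dp=\rho(d\mu-Tds)$, the Euler equation and the conservation of entropy take the form
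\begin{equation}\label{euler}
\iota_Ud\Pi=T\,ds\quad,\qquad Us=0\quad.
\end{equation}
The Seliger-Whitham equations are
\begin{equation}\label{pot}
\Pi=d\phi+\theta\,ds+\alpha\,d\beta\quad,\qquad U\alpha=U\beta=Us=0\quad,\qquad U\theta=T\quad.
\end{equation}
(The original variables are $\phi+s\theta$ and $-\theta$.) Both systems are completed by the conservation of mass.

\begin{lemma}\label{init}
Consider a solution of (\ref{euler}) in which every flow line crosses the initial slice $M$ exactly once, transversally. Let $u$ be the pullback of $\Pi$ to $M$. Potentials satisfying (\ref{pot}) exist on the whole space-time if and only if (\ref{rep}) has a solution on $M$.
\end{lemma}

\begin{proof}
Necessity follows by restriction. Conversely, extend the potentials along the flow lines by $U\alpha=U\beta=0$, $U\theta=T$ and $U\phi=\Pi(U)$. The form $w=\Pi-d\phi-\theta\,ds-\alpha\,d\beta$ satisfies $\iota_Uw=0$ and $\iota_Udw=0$. It is therefore carried by the flow, and it vanishes on the initial slice.
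\end{proof}

We say that the pair $(u,s)$ \emph{has potentials} if (\ref{rep}) can be solved on $M$.

\subsection{The obstruction}

Fix a volume form $\Omega$ on $M$. Define the vorticity $\omega$ and the function $q$ by
\[
du=\iota_\omega\Omega\quad,\qquad du\wedge ds=q\,\Omega\quad.
\]
Thus $q=\omega\cdot\nabla s$ is the potential vorticity, up to a positive factor. Let $C$ be the set of critical points of $s$, and let $Z=\{q=0\}$, which contains $C$. Over $M\setminus C$ the planes $\xi=\ker ds$ carry the area form $\sigma$ defined by $\sigma\wedge ds=\Omega$, and $du|_\xi=q\,\sigma$.

If (\ref{rep}) holds, we obtain the classical expression of the potential vorticity as a Jacobian \cite{Salmon},
\[
q\,\Omega=d\alpha\wedge d\beta\wedge ds\quad.
\]
Wherever $q\neq0$, the forms $d\alpha$ and $d\beta$ are then a basis of $\xi^*$. We have found a necessary condition:
\begin{equation}\label{cond}
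\text{the plane bundle $\xi$ is trivial over $M\setminus Z$.}
\end{equation}

To see that it can fail, suppose that a closed surface $S\subset M\setminus C$ bounds a region $D$ in which the critical points $p$ of $s$ are nondegenerate, with Morse indices $\lambda(p)$. On a small sphere around $p$, the bundle $\xi$ is the pullback of $TS^2$ by $\nabla s/|\nabla s|$, a map of degree $(-1)^{\lambda(p)}$. The Euler class of $\xi$ therefore satisfies
\begin{equation}\label{index}
\langle e(\xi),S\rangle=2\sum_{p\in C\cap D}(-1)^{\lambda(p)}\quad.
\end{equation}
If this sum is not zero and $q\ne0$ on $S$, no potentials exist even in a neighbourhood of $S$.

A simple example is a differentially rotating ball in $\R^3$, with $r^2=x^2+y^2+z^2$ and
\[
s=\tfrac12r^2\quad,\qquad v=(2r^2-2-z)\,(-y,x,0)\quad.
\]
Here $q=r^2-3z^2+4z(r^2-1)$. The sphere $r^2=1+z$ encloses the origin, and on it $q=1+z+z^2>0$. These data have no potentials. The same happens near every nondegenerate critical point of the entropy.

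\begin{proposition}\label{fail}
Let $p$ be a nondegenerate critical point of $s$.

(a) Every one-form $u$ is a limit, in each H\"older norm of exponent less than $1$, of forms $u'$ such that no pair sufficiently $C^1$-close to $(u',s)$ has potentials.

(b) There is a smooth $u$ for which (\ref{rep}) has no solution in any neighbourhood of $p$.
\end{proposition}

\begin{proof}
Use coordinates $y$ centred at $p$ in which $s-s(p)$ is a quadratic form. We take $\Omega=d^3y$ and write $q_w$ for the function $q$ associated with a form $w$. Choose an ellipsoid $S=\{\ell=0\}$ around $p$ on which $s$ has finitely many critical points.

Since $ds\neq0$ on $S$, there is a form $w_1$, supported near $S$, with $q_{w_1}>0$ at those points. Let $w_2=\ell\,(\nabla s\times\nabla\ell)\cdot dy$, cut off outside a thin shell around $S$. On $S$ we have $q_{w_2}=|\nabla s\times\nabla\ell|^2$. For large $k$, the form $w=w_1+kw_2$ thus has $q_w>0$ on all of $S$.

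Put $w^\epsilon=\epsilon\,w_i(y/\epsilon)\,dy^i$, so that $q_{w^\epsilon}(y)=\epsilon\,q_w(y/\epsilon)$. Since $q_u=O(|y|)$, there is a constant $k'$ such that $u'=u+k'w^\epsilon$ has $q_{u'}>0$ on $\epsilon S$ for all small $\epsilon$. This inequality and the Euler number (\ref{index}) are stable under $C^1$-small changes of the pair. Also $w^\epsilon\to0$ in the stated norms, which proves (a).

For (b), take $u=\sum_nc_nw^{\epsilon_n}$, with disjoint shells shrinking to $p$ and with $c_n>0$ decreasing fast enough to make the sum smooth.
\end{proof}

\subsection{The criterion}

We call $(u,s)$ \emph{generic} if $s$ is a Morse function, $0$ is a regular value of $q$, and $s$ restricts to a Morse function on the surface $Z$. Generic pairs form an open and dense set in the $C^\infty$ topology (Appendix \ref{app}). Our main result is that (\ref{cond}) is their only obstruction.

\begin{theorem}\label{main}
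A generic pair $(u,s)$ has potentials if and only if $\ker ds$ is a trivial bundle over the set where the potential vorticity is not zero.
\end{theorem}

Sufficiency is proved in Section \ref{CP}. In the simplest topologies the condition is a finite count.

\begin{corollary}\label{count}
If a generic pair has potentials, then every connected component of $Z$ contains as many critical points of $s$ of even index as of odd index. If $M$ is $S^3$, or any integral homology sphere, the converse holds.
\end{corollary}

\begin{proof}
For the first statement, apply (\ref{index}) to a thin collar of the component. For the converse, Alexander duality gives $H_1(M\setminus Z)\cong H^1(Z)$, which has no torsion. So $e(\xi)$ vanishes on $M\setminus Z$ if it vanishes on every closed connected surface there. Such a surface bounds a region of $M$, and each component of $Z$ lies wholly inside or wholly outside that region. Since $C\subset Z$, the sum (\ref{index}) is zero.
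\end{proof}

For instance, suppose that the entropy on $S^3$ has only two critical points. Then a generic flow has potentials exactly when the maximum and the minimum lie on the same component of $Z$.

\begin{corollary}\label{open}
On every $M$, the generic pairs with potentials and the generic pairs without potentials form two nonempty open sets.
\end{corollary}

\begin{proof}
Along a path of pairs for which $0$ remains a regular value of $q$, the sets $M\setminus Z$ are isotopic and the bundles $\xi$ vary continuously on them. Condition (\ref{cond}) is therefore constant along the path, and both sets are open. The second is nonempty by Proposition \ref{fail}.

For the first, take a map $(\alpha,\beta,s):M\to\R^3$ in general position, so that $s$ is Morse and the Jacobian vanishes transversally. The pair $(\alpha\,d\beta,s)$ satisfies (\ref{cond}), and so does every nearby generic pair.
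\end{proof}

Genericity cannot simply be omitted from Theorem \ref{main}. On $T^3$ consider the steady shear flow $u=\cos z\,dx+\sin z\,dy$, with $s=\sin z$ and constant pressure. Here $q\equiv0$, so (\ref{cond}) is empty. Suppose that potentials exist, and restrict them to a torus on which $\tan z$ is a fixed irrational number. On each component of a regular level of $\beta$, the function $\alpha$ is constant and $\oint u=0$. By irrationality the component is homologous to zero. The coarea formula then gives $\int u\wedge\eta=\int\alpha\,d\beta\wedge\eta=0$ for every closed one-form $\eta$ on the torus, which is false.

\section{Constructing the potentials}
\label{CP}

In this section $(u,s)$ is generic and satisfies (\ref{cond}). Time plays no role, and $t$ denotes a value of $s$. We use the following terms.
\begin{itemize}
\item A \emph{level} is a set $L_t=s^{-1}(t)$. A \emph{leaf} is a component of $L_t\setminus C$.
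\item $V$ is the finite set of critical points of $s|_Z$. It contains $C$.
\item A \emph{strip} is an embedding $e:[0,1]\times I\to M\setminus C$, with $I$ a compact interval and $s(e(z,t))=t$. Its \emph{arcs} are the curves $e(\cdot,t)$.
\end{itemize}
By Stokes' theorem $\int q\,\sigma=0$ on every leaf. As $V$ is finite, $q$ cannot vanish identically on a leaf, so it takes both signs there.

A function $\beta$ determines a vector field $X$ by
\[
(Xg)\,\Omega=dg\wedge d\beta\wedge ds\quad\text{for all functions } g\quad.
\]
This field preserves $s$ and $\beta$, and $\iota_X\sigma=d\beta|_\xi$. Its zero set $\Gamma$ consists of $C$ and of the critical points of $\beta$ on the leaves. The nondegenerate ones are \emph{centres} (maxima or minima) or \emph{saddles}. By an \emph{orbit} we mean a nonconstant trajectory of $X$.

Equation (\ref{rep}) implies $X\alpha=q$. Our plan is to solve first the weaker equation
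\begin{equation}\label{soft}
X\alpha=fq\quad,\qquad f>0\quad,
\end{equation}
with the correct circulations along $Z$, and then to remove $f$ by a diffeomorphism.

\subsection{Circulations along the zero set}

The set $G_t=Z\cap L_t$ is a compact graph. Its vertices are the points of $V\cap L_t$, and they have valence $0$ or $4$. Its edges are open arcs or circles. Integration of $u$ over cycles defines a class $[u]\in H^1(G_t;\R)$.

A path $\gamma$ in $L_t\setminus V$ is \emph{admissible} if it starts where $q>0$ and ends where $q<0$. Its intersection numbers with cycles define a class $[\gamma]\in H^1(G_t;\R)$. We choose the sign so that, for each component $D$ of $L_t\setminus Z$,
\[
[\gamma](\partial D)=1_D(\text{start of }\gamma)-1_D(\text{end of }\gamma)\quad.
\]

\begin{lemma}\label{cone}
The class $[u]$ is interior to the convex cone generated by the classes of finitely many admissible paths.
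\end{lemma}

\begin{proof}
Let $c\neq0$ be a real cycle of $G_t$ with $[\gamma](c)\ge0$ for all admissible $\gamma$. We show that $\int_cu>0$.

Every loop in a leaf that avoids $V$ has intersection number zero with $c$. Otherwise an admissible path winding many times along the loop, in the appropriate direction, would have $[\gamma](c)<0$. Hence $c=\sum_Dg(D)\,\partial D$ for some numbers $g(D)$, and $[\gamma](c)=g(\text{start})-g(\text{end})$.

On each leaf, the values of $g$ where $q>0$ are thus at least as large as its values where $q<0$. Adding a constant on each leaf does not change $c$, so we may assume $gq\ge0$. Then $\int_cu=\int gq\,\sigma>0$, because $g\not\equiv0$.

By the separation theorem for convex sets, $[u]$ is interior to the cone generated by all admissible classes. Finitely many of them generate the vertices of a small simplex around $[u]$.
\end{proof}

At $p\in C$ we have $dq=H(\omega,\cdot)$, where $H$ is the Hessian of $s$. Hence $\omega(p)\ne0$. Darboux's theorem gives coordinates $(\alpha_p,\beta_p,\zeta)$ centred at $p$ in which
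\begin{equation}\label{darboux}
u=d\phi_p+\alpha_p\,d\beta_p\quad.
\end{equation}
A linear symplectic change of $(\alpha_p,\beta_p)$ makes $\ker d\beta_p$ any plane containing $\omega(p)$. We choose this plane so that $H$ is nondegenerate on it, and indefinite on it if $p$ is not an extremum of $s$.

Our first goal, reached in Subsection \ref{sbeta}, is a function $\beta$ with three properties.
\begin{itemize}
\item[(B1)] $\Gamma$ meets each level in a finite set, and $\Gamma\cap V=C$. Equation (\ref{soft}) has a solution near each point of $\Gamma$. Near $p\in C$ we have $\beta=\beta_p$.
\item[(B2)] On every orbit, $q$ takes both signs.
\item[(B3)] At every level, the paths of Lemma \ref{cone} can be chosen to be embedded segments of orbits.
\end{itemize}

\subsection{The critical curve}
\label{scurve}

Near $p\in C$ we set $\beta=\beta_p$. The zeros of $X$ then form the curve $\partial s/\partial\alpha_p=\partial s/\partial\zeta=0$. This curve lies in $Z$ and is transverse to $\{\beta_p=0\}$, and $s$ has a nondegenerate extremum on it at $p$. Its other points are centres if $p$ is an extremum of $s$ on $M$, and saddles otherwise.

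The zero set of a section of $\xi$ that vanishes transversally is naturally oriented. We fix the convention so that $s$ increases along centres and decreases along saddles.

Remove from $M$ small balls $B_p$, whose boundaries are cut by $Z$ into two discs each, and call the result $M'$. By (\ref{cond}), $\xi$ has a nowhere zero section outside a thin collar of $Z\cap M'$. Since the two discs are contractible, this section can be made to agree with $X$ on them. Extend it generically over the collar, keeping it equal to $X$ on each $\partial B_p$. Its zeros form an oriented curve $\Gamma_*$ in the collar.

Project $\Gamma_*$ to $Z$ and smooth the crossings according to the orientation. This gives an embedded curve, homologous to $\Gamma_*$ relative to its end points. Together with the arcs inside the balls it forms a closed curve $\Gamma_0\subset Z$. By an isotopy we arrange that $\Gamma_0\cap V=C$ and that $s|_{\Gamma_0}$ is Morse. We also insert a zigzag into each component of $\Gamma_0\cap M'$. Each such component then contains a decreasing arc, and no increasing arc joins two points of $C$.

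We now define $\beta$ near $\Gamma_0$. At a turning point of $s|_{\Gamma_0}$ outside $C$, take coordinates $(x,z,t)$ in which $t=\pm s+\text{const}$, $Z=\{x=0\}$ and $\Gamma_0=\{x=0,\ z^2=t\}$. Put
\begin{equation}\label{birth}
\beta=\pm\left(\tfrac13z^3-tz\right)\pm x^2\quad.
\end{equation}
The two signs allow us to place the centres on the increasing branch, and to make them maxima or minima as we wish. We choose the same type at both ends of every increasing arc.

Along the rest of each arc we let $\beta$ be critical on the leaves, and we interpolate its Hessian. This is possible because the positive definite, the negative definite and the indefinite quadratic forms each make up a connected set. Near $\Gamma_0$, the oriented zero set of $X$ is now $\Gamma_0$.

\begin{lemma}\label{formal}
This germ of $\beta$ can be chosen so that $X$ extends to a nowhere zero section $X_0$ of $\xi$ over $M\setminus\Gamma_0$.
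\end{lemma}

\begin{proof}
Let $E$ be the complement in $M'$ of a thin tube around $\Gamma_0$, and extend $X$ generically over $E$. Its zeros form a link $\Lambda$. The class $[\Lambda]\in H_1(E)$ is Poincar\'e dual to the relative Euler class, which is the only obstruction to an extension without zeros.

The curves $(\Gamma_0\cap M')+\Lambda$ and $\Gamma_*$ are zero sets of sections with the same boundary values. They are therefore homologous, and $[\Lambda]=0$ in $H_1(M')$. Consequently $[\Lambda]\in H_1(E)$ is an integer combination of meridians of the components of $\Gamma_0\cap M'$.

Each component contains an arc of saddles. Along a short piece of it, rotate the Hessian through the angle $\pm\pi$. If $R_\vartheta$ denotes a rotation and $A=\mathrm{diag}(1,-1)$, then $R_\vartheta AR_{-\vartheta}=R_{2\vartheta}A$. So $X$ acquires one full turn along the longitude of the tube and none along the meridian. This changes $[\Lambda]$ by plus or minus a meridian. Finitely many such rotations give $[\Lambda]=0$.
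\end{proof}

Equation (\ref{soft}) can be solved near every point of $\Gamma_0$. At $p\in C$ we take $\alpha_p$, and at a turning point we take $\pm z$.

At any other point, choose coordinates with $Z=\{x=0\}$ and $\Gamma_0=\{x=z=0\}$. On $Z$ we can write $\beta_x=z\,a(z,t)$ and $\beta_z=z\,b(z,t)$. Put $\alpha=xa+\int_0^zb\,dz$. The Jacobian $\alpha_x\beta_z-\alpha_z\beta_x$ vanishes on $Z$, and its $x$-derivative on $\Gamma_0$ is $\beta_{xz}^2-\beta_{xx}\beta_{zz}\neq0$. Thus $\alpha$ or $-\alpha$ solves (\ref{soft}).

\subsection{The ribbons}
\label{sribbon}

We next choose strips, called \emph{ribbons}, whose arcs will become the orbit segments of (B3).

Fix a level $t_0$ and take the paths of Lemma \ref{cone}. Add further admissible paths until every component of $L_{t_0}\setminus Z$ contains an end point. Put the paths in general position, away from $\Gamma_0$. Remove each crossing by pushing one strand along the other and over its end point, which changes no class. The paths are now disjoint embedded arcs. Extend them to disjoint strips over a short interval around $t_0$.

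We must check what happens at a nearby level $t\neq t_0$. There $G_t$ has two parts. One is a curve $G_t'$, obtained by smoothing the vertices of valence four. The other consists of small circles $O_v$, which appear near each isolated vertex $v$ for $t$ on one side of $t_0$.

Distinct circles of $G_t'$ follow disjoint sets of edges of $G_{t_0}$. The natural map $H^1(G_{t_0})\to H^1(G'_t)$ is therefore onto. It carries ribbon classes to ribbon classes, and it carries $[u]$ to the limit of the corresponding class as $t\to t_0$. Hence, on $G'_t$, the class $[u]$ stays in a compact subset of the interior of the cone of the ribbons.

Orient $O_v$ as the boundary of its positive side. Let $e_v$ be the class of a short admissible arc that crosses $O_v$ once. We have $\oint_{O_v}u\to0$ as $t\to t_0$, and there are two cases.

\emph{(i) The point $v$ is not in $C$, or it is an extremum of $s$.} Then $O_v$ bounds a small disc in $L_t$ on which $q$ has one sign. By Stokes' theorem $\oint_{O_v}u>0$, which is the sign of $e_v$.

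\emph{(ii) The point $v=p\in C$ is not an extremum of $s$.} Then $O_p$ encircles the neck of a hyperboloid, and we add one more ribbon. Near $p$ the level $L_{t_0}$ is a double cone, and $q$ has opposite signs on its two halves. The surface $\{\beta_p=0\}$ meets the cone in two crossing curves. One of the sectors that they bound is swept out by orbits crossing $O_p$ once. This sector has one side on each half of the cone.

Prolong the side on which $q<0$, within its leaf, to a point where $q>0$. Prolong the other side to a point where $q<0$. We can do this by disjoint embedded arcs that avoid $V$, $\Gamma_0$ and the other ribbons. Extending the prolongations to nearby levels, we obtain a \emph{neck ribbon}. It is a strip except for the corner at $p$ in its limiting arc. Its arcs are admissible and cross $O_p$ from the negative to the positive side. Their class is $-e_p+h_p$, where $h_p\in H^1(G'_t)$ does not depend on $t$.

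Subtract from $[u]$ a small fixed positive multiple of each class $-e_p+h_p$. For $t$ near $t_0$, the result has a positive coefficient on every $e_v$, and its component on $G'_t$ is still interior to the cone of the ribbons. So, if the interval is short, every level $t$ in it has the following property.
\begin{itemize}
\item[(R1)] $[u]$ is interior to the cone generated by the arcs of the ribbons that avoid $V$ and by the classes $e_v$ present at that level.
\end{itemize}
Call the end points of the arcs of the ribbons, and the centres on $\Gamma_0$, \emph{marked points}. If the interval is short, we also have:
\begin{itemize}
\item[(R2)] If $c\in\Gamma_0$ is a centre, each component of $L_t\setminus Z$ adjacent to $c$ has in its closure a marked point other than $c$.
\end{itemize}
Indeed, on a small sphere around an extremum of $s$, the circle $Z\cap L_t$ passes through both centres. Any other centre is close to a point of $\Gamma_0\cap L_{t_0}$ outside $V$. Each side of that point is joined to the end of a ribbon by a path in $L_{t_0}\setminus Z$, and these paths persist at nearby levels.

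Cover $s(M)$ by finitely many such intervals. Choose dividing values $t_i$ in the overlaps, not in $s(V)$, and use one system of ribbons between each two consecutive dividing values. We make the two systems that meet at $t_i$ disjoint as follows.

In general position, no end point of either system lies on the other. An isotopy of $L_{t_i}$, supported near the arcs of the first system, shrinks those arcs along themselves until they miss the second system. Apply the inverse isotopy to the second system, damping it out at nearby levels. Then truncate both systems just beyond $t_i$. End points and homotopy classes are unchanged, so (R1) and (R2) now hold at all levels, with disjoint ribbons.

Let $K$ be the union of $\Gamma_0$ and the ribbons. Keep $\beta$ on a thin neighbourhood of $\Gamma_0$, which meets the ribbons only in the sectors of case (ii). Extend it near each ribbon as a defining function of that ribbon. The arcs of the ribbons are then trajectories of $X$. An ordinary ribbon is contractible, and a neck ribbon retracts onto its sector. We can therefore deform the section $X_0$ of Lemma \ref{formal} so that $X_0=X$ near $K$.

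\subsection{The potential $\beta$}
\label{sbeta}

We use the following case of the theorem on fibered wrinkled mappings (\cite{EM1}; see Theorem 4.4.2 of \cite{EM2}).

\medskip
\noindent{\bf Wrinkling theorem.} {\it Let $s:W\to\R$ be a submersion of a three-manifold, and let $\eta$ be a nowhere zero section of $(\ker ds)^*$. Let $F\subset W$ be a closed set with relatively compact complement, and suppose that $\eta=d\beta|_{\ker ds}$ near $F$. Then $\beta$ extends from a neighbourhood of $F$ to a function on $W$ whose critical points on the levels lie on finitely many circles, called wrinkles. The wrinkles have disjoint and arbitrarily small neighbourhoods in which
\begin{equation}\label{wrinkle}
\beta=z^3+3(t^2-1)z\pm x^2\quad\text{near the disc }\{x=0,\ z^2+t^2\le1\}\quad.
\end{equation}
Here $t$ is a reparametrization of $s$, and the values of $\beta$ may be reparametrized on each level.}
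\medskip

The wrinkles need not lie in $Z$. We move them there by the next lemma, which is proved in Appendix \ref{app}.

\begin{lemma}\label{thread}
The set $M\setminus K$ has an open cover with the following property. Let finitely many disjoint strips be given, each contained in a member of the cover. Then there is a diffeomorphism $\Phi$ of $M$, preserving $s$ and equal to the identity near $K$, that maps all the strips into $Z\setminus V$.
\end{lemma}

Apply the wrinkling theorem on $W=M\setminus K$, with $\eta=\iota_{X_0}\sigma$ and with $F$ a small closed neighbourhood of $K$, less $K$ itself. Take the wrinkles so small that each lies, with its neighbourhood, in a member of the cover. Enlarge each disc of (\ref{wrinkle}) slightly to a strip in $\{x=0\}$, called a \emph{wrinkle strip}. Before applying Lemma \ref{thread} we add further strips, in order to obtain (B2). We sort the orbits into three kinds.

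\emph{Orbits near a wrinkle.} Choose a compact neighbourhood of each disc that meets $\{x=0\}$ only in the interior of its strip. An orbit contained in this neighbourhood crosses the strip transversally. Otherwise $z$ would be strictly monotone along it, and it would join the two critical points of its level. These have different values of $\beta$, so that is impossible.

\emph{Orbits near $\Gamma_0$.} Let $N$ be a thin open neighbourhood of $\Gamma_0$, disjoint from the neighbourhoods just chosen. Since $\Gamma_0$ meets each level in a finite set, an orbit contained in $N$ has small diameter. It thus lies in one of the local models of Subsection \ref{scurve}.

No orbit stays near a saddle of $\beta$, or near a point of $C$ that is not an extremum. In the other models the orbit is closed, or it is the homoclinic loop of (\ref{birth}). Its closure is then a Jordan curve that separates one centre $c$ from all other marked points of its level.

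\emph{All other orbits.} These meet a fixed compact set on which $X\neq0$. Each of them has a point outside $K$ and outside the wrinkle strips, because it is transverse to those strips and leaves any ribbon through an end. By compactness, all these orbits pass through finitely many compact flow boxes. We take the boxes disjoint from $K$ and from the wrinkle strips, and each inside a member of the cover.

We treat the boxes in turn, choosing strips transverse to $X$. A flow line of the current box meets the strips already chosen in a finite set, so it has a free point. We can therefore intercept all flow lines of the box by the interiors of finitely many small strips, placed at distinct values of the flow parameter and disjoint from the earlier strips.

Now apply Lemma \ref{thread} to the wrinkle strips and the transverse strips together, and replace $\beta$ by $\beta\circ\Phi^{-1}$. We verify the three properties.

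(B1) Near $\Gamma_0$ nothing has changed. Near a wrinkle we now have $Z=\{x=0\}$ in the coordinates of (\ref{wrinkle}), so $\pm z$ solves (\ref{soft}).

(B2) Orbits of the first and third kinds cross $Z$ transversally. Consider an orbit of the second kind. Since $\Phi$ fixes $K$, the new Jordan curve still separates $c$ from the other marked points. By (R2), it meets both components of $L_t\setminus Z$ adjacent to $c$. These intersection points are on the orbit, because the only other possible point of the curve lies in $\Gamma_0\subset Z$.

(B3) The arcs of the ribbons are still trajectories. Moreover $X$ is transverse to each small circle $O_v$ at some point, since otherwise $O_v$ would contain an orbit, contrary to (B2). So $e_v$ is also the class of an orbit segment, and (R1) gives (B3).

\subsection{The potential $\alpha$}

Let $\gamma$ be an embedded orbit segment with $q>0$ at one end and $q<0$ at the other. Take a thin flow box around it, with coordinates $(x,\beta,s)$ in which $X=\partial_x$. Define
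\begin{equation}\label{dipole}
\alpha_\gamma=\chi(x)\,b(\beta,s)\quad.
\end{equation}
Here $b\ge0$ is a bump function, positive on $\gamma$. The function $\chi$ has compact support, with $\chi'\geq0$ near the positive end, $\chi'\le0$ near the negative end, and $\chi'=0$ elsewhere. We take $\chi'\neq0$ at the two end points.

Then $X\alpha_\gamma=f_\gamma q$, where $f_\gamma\ge0$ vanishes near $Z$ and is positive at the ends of $\gamma$. If $\gamma\subset L_t$ is admissible, the class of $\alpha_\gamma\,d\beta$ in $H^1(G_t)$ is a positive multiple of $[\gamma]$.

\begin{lemma}\label{alpha0}
Equation (\ref{soft}) has a global solution $\alpha_0$ such that, near each $v\in V$,
\begin{equation}\label{loc}
u-\alpha_0\,d\beta=d\phi_v+\theta_v\,ds\quad.
\end{equation}
\end{lemma}

\begin{proof}
Functions of $s$ are constant along $X$. The local solutions of (B1) can therefore be patched by a partition of unity in $s$. This gives $\alpha_1$ with $X\alpha_1=f_1q$ and $f_1>0$ near $\Gamma$, and with $\alpha_1=\alpha_p$ near each $p\in C$. Extend $\alpha_1$ to $M$, and extend $f_1$ to a positive function equal to $1$ near $V$. The function $g=f_1q-X\alpha_1$ vanishes near $\Gamma$.

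By (B2), each point in the support of $g$ is joined by an orbit segment to a point outside $Z$. Split $g$ into finitely many terms $g_k$, each supported near the first end of such a segment. Integrate $g_k$ along the flow box, starting from that end, and cut off the result near the other end, away from $Z$. Adding these functions to $\alpha_1$, we obtain $\alpha_2$ with $X\alpha_2=f_2q$, where $f_2=f_1$ near $Z$.

The set $\{f_2\le0\}$ is compact and disjoint from $Z$. By (B2), each of its points is an end of a segment $\gamma$ as in (\ref{dipole}). Adding large multiples of finitely many $\alpha_\gamma$ makes the factor positive everywhere. Call the result $\alpha_0$.

Near $C$ we have $\alpha_0=\alpha_p$, and (\ref{loc}) is (\ref{darboux}). Near the other points of $V$ we have $X\alpha_0=q$. There $u-\alpha_0\,d\beta$ is closed on the levels, and (\ref{loc}) follows from the Poincar\'e lemma with a parameter.
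\end{proof}

\begin{lemma}\label{match}
Equation (\ref{soft}) has a global solution $\alpha$ for which
\begin{equation}\label{almost}
u-\alpha\,d\beta=d\phi+\theta\,ds+q\,\eta\quad,
\end{equation}
where $\eta$ is a one-form vanishing near $C$.
\end{lemma}

\begin{proof}
Both conditions are preserved by partitions of unity in $s$, since $\chi(s)\,d\phi=d(\chi\phi)-\chi'\phi\,ds$. It is thus enough to work near one level $t_0$. Write $G=G_{t_0}$.

\emph{Periods.} Let $w$ be a one-form given as $d\phi_v+\theta_v\,ds$ near each vertex $v$ of $G$. Shorten each edge $e$, running from $v$ to $v'$, so that its ends lie in the neighbourhoods of these vertices. Continue it smoothly to curves $e_t\subset G_t$, and put
\[
c_e(t)=\int_{e_t}w+\phi_v(\text{start of }e_t)-\phi_{v'}(\text{end of }e_t)\quad.
\]
For an edge that is a circle, omit the last two terms. The cochain $c(t)$ defines a class $P_w(t)\in H^1(G)$. It is smooth in $t$ and linear in the data $(w,\phi_v)$, and $P_w(t_0)=[w]$.

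Suppose that $P_w(t)=0$ for $t$ near $t_0$. After adding functions of $s$ to the $\phi_v$, we have $c_e(t)=0$ for all $e$. Integration along the curves $e_t$ then extends the $\phi_v$ to a function $\phi$ on $Z$, near the level $t_0$, with $d\phi=w$ along each $G_t$.

Away from the vertices, $\xi$ is transverse to $Z$. So we can extend $\phi$ off $Z$, keeping it equal to $\phi_v$ near $v$, in such a way that $(w-d\phi)|_\xi$ vanishes on $Z$. Since $q$ vanishes transversally, $(w-d\phi)|_\xi=q\,\eta|_\xi$ for a smooth $\eta$ that is zero near the vertices. The remainder $w-d\phi-q\eta$ is a smooth multiple of $ds$; near $v$ it is $\theta_v\,ds$. Thus $w$ has the form required in (\ref{almost}).

\emph{Adjusting the periods.} Let $m:\R\to(0,1]$ be smooth and equal to $1$ near the values of $\beta$ at the vertices. Then $m(\beta)\alpha_0$ solves (\ref{soft}), and $w_0=u-m(\beta)\alpha_0\,d\beta$ has the form (\ref{loc}) near the vertices.

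Let $m$ tend to zero pointwise outside those finitely many values. The derivative of $\beta$ along an edge vanishes almost everywhere on the set where $\beta$ takes one of them. Dominated convergence therefore gives $[w_0]\to[u]$. Fix $m$ so that $[w_0]$ is interior to the cone generated by the segments $\gamma_j$ of (B3).

The forms $\alpha_{\gamma_j}d\beta$ vanish near the vertices. Let $P_j(t)$ be their period classes, computed with $\phi_v=0$. The $P_j(t_0)$ span $H^1(G)$, and $P_{w_0}(t_0)$ is a combination of them with strictly positive coefficients. Hence, for $t$ near $t_0$, there are smooth $a_j(t)>0$ with $P_{w_0}(t)=\sum_ja_j(t)P_j(t)$. The function
\[
\alpha=m(\beta)\,\alpha_0+\sum_ja_j(s)\,\alpha_{\gamma_j}
\]
solves (\ref{soft}), and $u-\alpha\,d\beta$ has vanishing period class.
\end{proof}

\subsection{The potentials $\phi$ and $\theta$}

It remains to remove the term $q\eta$ from (\ref{almost}). For $0\le\tau\le1$, put $u_\tau=(1-\tau)\,\alpha\,d\beta+\tau u$. By (\ref{soft}),
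\[
du_\tau|_\xi=f_\tau\,q\,\sigma\quad,\qquad f_\tau=(1-\tau)f+\tau>0\quad.
\]
Define a vector field $Y_\tau$, tangent to $\xi$, by $f_\tau\,\iota_{Y_\tau}\sigma=-\eta|_\xi$. It is smooth across $Z$ and vanishes near $C$, and its flow $\Psi_\tau$ preserves $s$.

The form $\iota_{Y_\tau}du_\tau+q\eta$ vanishes on $\xi$ and near $C$, so it equals $\theta_\tau\,ds$ with $\theta_\tau$ smooth. Therefore
\[
\frac{d}{d\tau}\Psi_\tau^*u_\tau=\Psi_\tau^*\left[d\big(\phi+u_\tau(Y_\tau)\big)+(\theta+\theta_\tau)\,ds\right]\quad.
\]
Integration over $\tau$ gives $\Psi_1^*u=d\phi'+\theta'ds+\alpha\,d\beta$ for some functions $\phi'$ and $\theta'$. Pulling back by $\Psi_1^{-1}$, we obtain (\ref{rep}). This completes the proof of Theorem \ref{main}. \hfill$\square$

\section{Schutz's formalism in cosmology}
\label{SF}

\subsection{The relativistic formalism}

Let $U$ now be the four-velocity, $\rho_0$ the rest-mass density and $\mu=(\rho+p)/\rho_0$ the enthalpy. Put $\Pi=\mu U_\nu dx^\nu$. The relativistic Euler equation is
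\[
\rho_0\mu\,U^\nu U_{\sigma;\nu}=-p_{,\sigma}-U_\sigma U^\nu p_{,\nu}\quad.
\]
With $dp=\rho_0(d\mu-Tds)$ and the conservation of entropy, it takes exactly the form (\ref{euler}). Schutz's equations are (\ref{pot}), and they imply $U\phi=\Pi(U)=-\mu$. Lemma \ref{init} thus applies on any globally hyperbolic space-time, and Theorem \ref{main} gives the following result.

\begin{corollary}\label{rel}
Consider a smooth perfect fluid on a globally hyperbolic space-time with closed oriented Cauchy surface $M$. Let $u$ be the pullback of $\mu U_\nu dx^\nu$ to $M$, and suppose that $(u,s)$ is generic. Then Schutz's potentials exist on the whole space-time, and satisfy their evolution equations, if and only if (\ref{cond}) holds on $M$.
\end{corollary}

\subsection{Universes close to FLRW}

In the minisuperspace models of \cite{AFFG}, $u=0$ and $s$ is constant on each slice, so the potentials exist trivially. One might expect them to exist also for small perturbations. But condition (\ref{cond}) is unchanged when $u$ and the variation of $s$ are scaled down, and we now show that the Einstein constraints do not rescue it.

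We assume a smooth equation of state $p(\mu,s)$, with $\rho_0>0$, $\mu>0$ and sound speed $0<c_s\le1$. This includes the fluids $p=(\gamma-1)\rho$ of \cite{AFFG} with $1<\gamma\le2$. Solutions of the constraints then have globally hyperbolic developments \cite{CB}.

\begin{theorem}\label{flrw}
Consider FLRW initial data on a closed oriented $M$. Every $C^\infty$ neighbourhood of these data, in the space of solutions of the Einstein-Euler constraints, contains two nonempty open sets. Developments of data in the first have global Schutz potentials. Developments of data in the second have none.
\end{theorem}

\begin{proof}
Let $h$, $k_0$, $\mu_0$ and $s_0$ be the metric, extrinsic curvature, enthalpy and entropy of the FLRW slice. Take a pair $(\tilde u,\tilde s)$ in either open set of Corollary \ref{open}.

Perturb the pair so that the Hessian of $\tilde s$ at some critical point has distinct eigenvalues. A Killing field of $h$ that preserves $\tilde s$ then vanishes to first order at that point, and so it is zero. If $\kappa_a$ is a basis of Killing fields, the functions $\kappa_a\tilde s$ are therefore linearly independent. Hence we can choose $\tilde\theta$ so that $\hat u=\tilde u+\tilde\theta\,d\tilde s$ is $L^2$-orthogonal to all the $\kappa_a$. The pair $(\hat u,\tilde s)$ has the same $q$ and $\xi$ as $(\tilde u,\tilde s)$.

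The elliptic operator $Y\mapsto\mathrm{div}\,\mathcal L_Yh$ is self-adjoint, and its kernel consists of the Killing fields. So there is a symmetric tensor $Q$ with $\mathrm{div}\,Q=\hat u$. Keep the metric $h$, and put
\[
k=k_0+\epsilon\left(Q-\tfrac12h\,\mathrm{tr}\,Q\right)\quad,\qquad s=s_0+\epsilon\tilde s\quad.
\]
Define the energy and momentum densities by the constraints,
\[
16\pi\mathcal E=R-|k|^2+(\mathrm{tr}\,k)^2\quad,\qquad 8\pi J=\mathrm{div}\,(k-h\,\mathrm{tr}\,k)=\epsilon\hat u\quad.
\]
For a perfect fluid with Lorentz factor $W=(1+|u|^2/\mu^2)^{1/2}$, we have $\mathcal E=\rho_0\mu W^2-p$ and $J=\rho_0Wu$. At $(\mu_0,0)$ the derivative of the map $(\mu,u)\mapsto(\mathcal E,J)$ is diagonal, with nonzero entries $\rho_0/c_s^2$ and $\rho_0$.

For small $\epsilon$ we can thus solve pointwise for $\mu$ and $u$. The resulting data satisfy the constraints and tend to the FLRW data. Moreover $8\pi\rho_0u/\epsilon\to\hat u$ in $C^\infty$, with $\rho_0$ evaluated on the background. By Corollary \ref{open}, the pair $(u,s)$ lies in the same open set as $(\tilde u,\tilde s)$ when $\epsilon>0$ is small. Corollary \ref{rel} completes the proof.
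\end{proof}

The fluid clock of minisuperspace quantum cosmology is not affected by this result. Beyond minisuperspace, however, a phase space built on globally smooth Schutz potentials covers no neighbourhood of an FLRW universe. Among generic data, Theorem \ref{main} says exactly which part it covers.

\section{Final Words}
\label{FW}

We have replaced the local equivalence between the Euler equations and the equations for velocity potentials by a global necessary and sufficient condition. It holds for generic data on any closed oriented three-manifold, in both Newtonian and relativistic hydrodynamics, and it uses no potentials beyond the original ones. When it is satisfied, the potentials exist for as long as the flow is smooth. When it is violated, the flow and all nearby flows lie outside the formalism.

The obstruction applies to arbitrary data and to arbitrary domains. We have proved the converse only for generic data on closed manifolds. The shear flow of Section \ref{SWF} shows that further obstructions appear when the potential vorticity vanishes on whole surfaces of constant entropy. Their classification, and the case of fluids with boundary, remain open.

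\begin{appendices}
\section{Elementary aspects of general position}
\label{app}

\emph{Generic pairs.} The three defining conditions are open in the $C^3$ topology. For density, first make $s$ a Morse function. Then perturb $u$ so that $H(\omega,\omega)\neq0$ at each $p\in C$. There $dq=H(\omega,\cdot)\ne0$, and the Hessian of $s|_Z$ is the restriction of $H$ to the $H$-orthogonal complement of $\omega$. This restriction is nondegenerate.

Away from $C$, use coordinates $(x,y,s)$. Then $q$ is a nonvanishing multiple of $\partial_xu_y-\partial_yu_x$, so its jets can be varied freely by varying $u$. Genericity fails at a point only if $q=q_x=q_y=0$ and, in addition, $q_s=0$ or $q_{xx}q_{yy}=q_{xy}^2$. These conditions have codimension four, and Thom's transversality theorem removes them.

\medskip
\emph{Proof of Lemma \ref{thread}.} Call a level \emph{special} if it is a critical value of $s|_Z$ or of $s|_{\Gamma_0}$, or the first or last level of a ribbon. There are finitely many special levels. Away from them, $K$ consists of disjoint strips and of curves transverse to the levels.

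The intersection of $K$ with a leaf is a finite union of disjoint points and embedded arcs. Some arcs may run into a puncture, but at most one runs into each. Removing these points and arcs, and the points of $V$, leaves the leaf connected, and $q$ still takes both signs on it. Hence each $y\notin K$ is joined, within its leaf and outside $K$, to a point $y'\in Z\setminus V$.

Fix a vector field $Y$ on $Z\setminus V$ with $Ys=1$. Choose a neighbourhood of $y$ so small that the following hold:
\begin{itemize}
\item its values of $s$ lie in an interval containing at most one special level;
\item the flow lines of $Y$ near $y'$ exist over this interval and avoid $K$;
\item each point of the neighbourhood is in the same leaf as the points of these flow lines at its level.
\end{itemize}
These neighbourhoods form the cover.

Let $S_1,\dots,S_n$ be the given strips, with $S_k$ lying over the interval $I_k$. For each $k$, choose one of the corresponding flow lines over $I_k$. Each earlier choice excludes at most one line, so we can make these segments disjoint. Thicken them to disjoint strips $S'_k\subset Z\setminus(V\cup K)$.

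We move the $S_k$ into the $S_k'$ one at a time, by isotopies that preserve the leaves. Suppose that $S_1,\dots,S_{k-1}$ are in place, and let $K'$ be their union with $K$. The current position of $S_k$ is disjoint from $K'$, and so is $S'_k$. Let $y(t)$ and $y'(t)$ be the midpoints of their arcs. They lie in the same leaf.

We claim that there is a smooth family of paths $\gamma_t\subset L_t\setminus K'$ from $y(t)$ to $y'(t)$, for $t\in I_k$. Start at the special level in $I_k$ if there is one, and at any level otherwise. A path exists there, because the leaf minus $K'$ is connected, and it persists at nearby levels.

Continue the path upwards and downwards. Between the levels where one of $S_1,\dots,S_{k-1}$ begins or ends, the complement of $K'$ is a trivial fibration over the interval, so the path continues. Nothing needs to be done where a strip ends. Where a strip begins, continue as if it were absent, and then push the path off its first arc by a homotopy supported near that arc. This homotopy fixes the ends of the path and avoids the rest of $K'$. Inserting it into the immediately preceding levels proves the claim.

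By isotopy extension with the parameter $t$, we can slide $y(t)$ along $\gamma_t$ to $y'(t)$. The isotopy is supported outside $K'$, and we cut it off just beyond $I_k$. Next we shrink the arcs of $S_k$ along themselves towards their midpoints, and rotate them until they are tangent to the arcs of $S'_k$. The angle can be chosen smoothly because $I_k$ is an interval. Once the arcs are short enough, a $C^1$-small isotopy places them in $S_k'$.

All these isotopies are the identity near $K'$. Their composition over $k=1,\dots,n$ is the required $\Phi$. \hfill$\square$
\end{appendices}

\end{document}
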